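\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bH}{\mathbf H}
\newcommand{\bB}{\mathbf B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\ri}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Real}{Re}
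\DeclareMathOperator{\Img}{Im}

\title{Operator roots of the transfer function of a $2\times2$ operator
matrix at arbitrary coupling strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider operator matrices
$\bH=\left(\begin{smallmatrix}A_0&gB\\ gB^*&A_1\end{smallmatrix}\right)$
with self-adjoint $A_0$, $A_1$ and bounded $B$. The spectrum of $A_1$ is
discrete and may be embedded in the continuous spectrum of $A_0$. Resonances
are eigenvalues of the analytically continued transfer function
$M_\kappa(z)=A_1-z+\kappa V(z)$, where $\kappa=g^2$ and
$V(z)=B^*(z-A_0)^{-1}B$. For small $\kappa$ the equation $H=A_1+\kappa V(H)$ is
known to have a solution, whose eigenvalues and root vectors belong to
$M_\kappa$. We remove the smallness condition. Suppose that $V$ continues to a
parabolic Riemann surface and tends to zero near the distant eigenvalues of
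$A_1$. Then a solution exists for every $\kappa$ outside a closed set of
logarithmic capacity zero. Under mild conditions on $A_1$ its root vectors are
complete and form a Riesz basis with parentheses. The size of the exceptional
set is optimal: any compact set of positive couplings of capacity zero can be
exceptional. For a three-dimensional Schr\"odinger operator with a confined
channel the exceptional set is at most countable.
\end{abstract}

\section{Introduction}\label{s:intro}

This paper concerns the resonances of the operator matrix
\begin{equation}\label{matrix}
\bH=\begin{pmatrix}A_0&gB\\ gB^*&A_1\end{pmatrix}
\end{equation}
in a separable Hilbert space $\cH_0\oplus\cH_1$. Here $A_0$ and $A_1$ are
self-adjoint, $B:\cH_1\to\cH_0$ is bounded, and $g$ is real. We call
$\kappa=g^2$ the \emph{coupling}, and we shall allow it to take complex values.
In a typical application $A_0$ describes an open channel and $A_1$ a confined
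one \cite{DHM}. Eliminating the open channel leads to the \emph{transfer
function}
\begin{equation}\label{transfer}
M_\kappa(z)=A_1-z+\kappa V(z),\qquad V(z)=B^*(z-A_0)^{-1}B,
\end{equation}
whose inverse is the compression of $(\bH-z)^{-1}$ to $\cH_1$. Resonances are
the eigenvalues of the continuation of $M_\kappa$ to the unphysical sheets.

The eigenvalue problem for $M_\kappa$ is nonlinear in $z$. The question whether
it can be replaced by the eigenvalue problem for one operator in $\cH_1$ goes
back to {\sc B.\,H.\,J.\,McKellar} and {\sc C.\,M.\,McKay} \cite{MK} and to
{\sc M.\,A.\,Braun} \cite{Br}. It leads to the \emph{basic equation}
\begin{equation}\label{basic}
H=A_1+\kappa V(H),
\end{equation}
where $V(H)$ is defined so that $V(H)x=V(z)x$ whenever $Hx=zx$. A solution is
called an operator root of $M_\kappa$. Through it the spectral theory of
ordinary operators can be applied to the eigenvectors of $M_\kappa$.

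For separated spectra of $A_0$ and $A_1$ and weak coupling, Eq.~\eqref{basic}
was solved by {\sc A.\,K.\,Motovilov} \cite{Mo}. If one spectrum lies below the
other, the coupling may be arbitrarily strong. This was shown by
{\sc V.\,M.\,Adamyan} and {\sc H.\,Langer} \cite{AL}; see also \cite{MS}. In
both situations the root has real spectrum.

The resonant case, where the spectra overlap, was treated by
{\sc R.\,Mennicken} and {\sc A.\,K.\,Motovilov} \cite{MM}. They deformed the
continuous spectrum of $A_0$ into a complex contour and solved
Eq.~\eqref{basic} under the condition
\begin{equation}\label{small}
\kappa\,\mathcal V<d^2/4 .
\end{equation}
Here $d$ is the distance from $\sigma(A_1)$ to the deformed spectrum, and
$\mathcal V$ is the variation of the operator measure representing $V$. They
obtained a factorization of $M_\kappa$ and, for $A_1$ with discrete spectrum,
completeness and basis properties of the resonance root vectors. The
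construction was later extended to unbounded couplings and to non-self-adjoint
matrices \cite{HMM1,HMM2,AM}, and it was recently used to study resonances of
the second order \cite{GM}. In all these papers the root comes from a
contraction argument and requires a condition like \eqref{small}. We know of no
general solvability theorem in the resonant case beyond weak coupling. As
$\kappa$ grows, resonances collide and pass to other sheets, and they may
escape to infinity at a finite coupling. No fixed contour can follow them.

In the present work the smallness condition is removed for entries $A_1$ with
discrete spectrum. In its place we assume that $V$ continues to a parabolic
Riemann surface, such as the momentum plane or the logarithmic surface. We keep
one consequence of the remaining hypotheses of \cite{MM}, namely that $V$ tends
to zero near the distant eigenvalues of $A_1$. Elsewhere $V$ may grow
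arbitrarily fast. The main result is the following.
\emph{The basic equation has a solution, which factorizes the transfer
function, for every coupling outside a closed set of logarithmic capacity zero.
Conversely, every compact set of positive couplings of capacity zero consists
of exceptional values for some matrix \eqref{matrix}.}
In particular, the exceptional couplings have Hausdorff dimension zero. At
strong coupling finitely many eigenvalues of the root may lie on remote sheets.

The proof continues the weak-coupling root analytically in $\kappa$. The root
is expressed through contour integrals of $M_\kappa^{-1}$, a classical device
which also appears in \cite[Sect.~4]{MM}; see \cite{Ma}. Only finitely many
resonances have to be followed at a time, and potential theory shows that they
can be followed simultaneously to nearly every coupling. This step adapts
arguments of {\sc M.\,Tsuji} \cite{Ts} and {\sc P.\,Lelong} \cite{Le} on the
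values omitted by an implicit function. Exceptional sets of capacity zero were
brought into resonance theory by {\sc T.\,Christiansen} \cite{Ch}, for the
different purpose of counting resonances; see also \cite{DV,Cu}.

Sect.~\ref{s:transfer} states the assumptions. In Sect.~\ref{s:basic} we define
operator roots and give conditions under which a set of resonances is the
spectrum of a root. Sect.~\ref{s:main} contains the solvability theorem
(Theorem~\ref{t:main}).

Completeness and basis properties are proved in Sect.~\ref{s:basis}. The gaps
in $\sigma(A_1)$ need not grow and may even shrink. This allows us to treat, in
Sect.~\ref{s:schr}, a three-dimensional Schr\"odinger operator coupled to a
cavity of any shape.

The examples of Sect.~\ref{s:examples} prove the converse statement above. They
also show that solvability can fail on a half-line of couplings if either the
assumption on the Riemann surface or the discreteness of $\sigma(A_1)$ is
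dropped. The potential theory is placed in Appendix~\ref{s:app}.

\section{Transfer function: Continuation to a Riemann surface}
\label{s:transfer}

Let $\cR$ be a connected Riemann surface with a locally biholomorphic map
$z:\cR\to\C$. We suppose that $\cR$ contains a copy of the upper or lower
half-plane, and that $V$ extends from this copy to a holomorphic function on
$\cR$ with values in the space $\bB(\cH_1)$ of bounded operators. Poles and
branch points of $V$ are thus not points of $\cR$. We write
$M_\kappa(p)=A_1-z(p)+\kappa V(p)$ for $p\in\cR$ and $\kappa\in\C$. The set of
$p$ at which $M_\kappa(p)$ has no bounded inverse is denoted by
$\sigma_\kappa$. Further, $R(z)=(A_1-z)^{-1}$, and $E$ is the spectral measure
of $A_1$.

A set is called \emph{discrete} if it has no accumulation points in the space
considered, and \emph{polar} if it has logarithmic capacity zero. Fix an
exhaustion $\cR_1\Subset\cR_2\Subset\cdots$ of $\cR$ by smoothly bounded
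domains. For a closed disc $\Delta\subset\cR$ and large $m$, let $\theta_m$ be
the harmonic function on $\cR_m\setminus\Delta$ equal to $0$ on
$\partial\Delta$ and to $1$ on $\partial\cR_m$. The surface is \emph{parabolic}
if $\theta_m\to0$; this does not depend on the choices made \cite{AS}. The
complement of a closed polar set in $\C$, or of a nonempty one in a compact
surface, is parabolic. The surface is \emph{Liouville} if all bounded harmonic
functions on it are constant. Every regular covering of a parabolic surface
with abelian covering group is Liouville \cite{LS}.

Our assumptions are the following.
\begin{itemize}
\item[(A)] The operator $A_1$ has compact resolvent. The case
$\dim\cH_1<\infty$ is included.
\item[(B)] For some $\delta>0$ the set
$\cO=\{z:\dist(z,\sigma(A_1))<\delta\}$ is the one-to-one image of an open
subset of $\cR$, with which we identify it. Moreover, $\|V(z)\|\to0$ as
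$z\to\infty$ in $\cO$.
\item[(C)] Either $\cR$ is parabolic, or $\cR$ is Liouville and $B$ has finite
rank.
\end{itemize}
Conditions (A) and (B) are in force in
Sects.~\ref{s:transfer}--\ref{s:basis}. The choice of a sheet in (B)
corresponds to the multi-index $l$ of \cite{MM}. When $\mathcal V<\infty$ and
$d>0$, as is assumed there, the decay in (B) holds with $\delta=d/2$ by
dominated convergence. A stronger conclusion will be obtained in the following
special case of (C).
\begin{itemize}
\item[(D)] $\cR$ is the complement of a discrete set in the plane of a variable
$p$. There is an entire function $d(\kappa,p)$ which vanishes whenever
$p\in\sigma_\kappa$ and is not identically zero in $p$ for any $\kappa$. For
some $\nu>0$ it satisfies $\log|d(\kappa,p)|\le C(1+|p|)^\nu$, locally
uniformly in $\kappa$.
\end{itemize}

As an illustration, take the Friedrichs model of \cite[Sect.~8]{MM} on a finite
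interval, $V(z)=\int_a^bK(\mu)(z-\mu)^{-1}d\mu$, with an entire function $K$.
Up to an entire summand, $V(z)=K(z)\log\frac{z-a}{z-b}$. The logarithm maps the
Riemann surface onto $\C\setminus2\pi\ri\Z$, which is parabolic. For several
intervals one obtains an abelian covering of a punctured plane, which is
Liouville.

\begin{lemma}\label{l:curve}
For every $\kappa$ the set $\sigma_\kappa$ is discrete. The function
$M_\kappa^{-1}$ is meromorphic on $\cR$ with values in $\bB(\cH_1,\cD(A_1))$,
and its principal parts have finite rank. The set
$\cC=\{(\kappa,p):p\in\sigma_\kappa\}$ is an analytic curve in $\C\times\cR$,
and $\kappa$ is nonconstant on each of its irreducible components.
\end{lemma}

\begin{proof}
The operator $M_\kappa(p)R(\ri)-I$ is compact and holomorphic in $(\kappa,p)$.
Hence $\cC$ is locally the zero set of a finite determinant. For fixed $\kappa$,
$M_\kappa$ is invertible far from the real axis in the physical half-plane. It
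remains to apply the analytic Fredholm theorem.
\end{proof}

Let $\cC^*$ consist of the points near which $\cC$ is the graph of a
holomorphic function $p(\kappa)$. A holomorphic function with graph in $\cC^*$
is called a \emph{branch}. The set $\cC\setminus\cC^*$ is discrete, so its
projection $\cN$ to the $\kappa$-plane is countable.

We now introduce contours. Put $h=\delta/8$. Let $\cI$ be the union of those
intervals $[jh,(j+1)h]$, $j\in\Z$, whose distance from $\sigma(A_1)$ is less
than $h$. Let $U\subset\cO$ be the interior of
$\{z:\Real z\in\cI,\ |\Img z|\le h\}$. Then $\sigma(A_1)\subset U$ and
$\dist(\partial U,\sigma(A_1))\ge h$. For $t>0$ put
\[
U_t=\{z\in U:|\Real z|>t\},\qquad \gamma_t=\partial U_t .
\]
All boundaries are positively oriented. We call $t$ \emph{admissible} for a
disc $D\subset\C$ if $\pm t\notin\sigma(A_1)$ and, for all
$\kappa\in\overline D$,
\[
|\kappa|\,\|V(z)\|\le h/4\quad\text{on }\overline U_t,\qquad
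\sigma_\kappa\cap\gamma_t=\emptyset .
\]
The first inequality already makes $M_\kappa$ invertible at all points of
$\overline U_t$ whose distance from $\sigma(A_1)$ is at least $h/2$. Given
$\kappa_0$, take $t$ large and such that the cuts $\Real z=\pm t$ in
$\overline U$ avoid $\sigma_{\kappa_0}$ and $\sigma(A_1)$. This $t$ is
admissible for a small disc about $\kappa_0$.

Put $T=\kappa V-\kappa^2VM_\kappa^{-1}V$. The resolvent identities give
\begin{equation}\label{T}
M_\kappa^{-1}=R-RTR,\qquad TR=\kappa VM_\kappa^{-1}.
\end{equation}
For admissible $t$ we have $\|T(z)\|\le C\|V(z)\|$ on $\gamma_t$.

\begin{lemma}\label{l:int}
Let $t$ be admissible for $D$, let $f$ be a bounded continuous function on
$\gamma_t$, and let $w\notin\gamma_t$. Then the improper integrals
\[
\int_{\gamma_t}f\,RTR\,dz,\qquad \int_{\gamma_t}\frac{TR}{z-w}\,dz
\]
converge in norm, uniformly in $\kappa\in D$. They are compact operators,
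holomorphic in $\kappa$. The second one tends to zero in norm as
$w\to\ri\infty$.
\end{lemma}

\begin{proof}
The length of $\gamma_t$ in vertical strips of unit width is uniformly bounded.
Hence $\int_{\gamma_t}|\lambda-z|^{-2}|dz|$ is bounded for
$\lambda\in\sigma(A_1)$, and the spectral theorem gives
\begin{equation}\label{smooth}
\int_{\gamma_t}\|R(z)x\|^2|dz|=\int_{\gamma_t}\|R(z)^*x\|^2|dz|\le C\|x\|^2 .
\end{equation}
By the Cauchy--Schwarz inequality, the two integrals over a part $\gamma$ of
$\gamma_t$ have norms at most $C\sup_\gamma\|fT\|$ and
$C\sup_\gamma\|T\|\,\|(z-w)^{-1}\|_{L^2(\gamma)}$, respectively. All the
assertions follow, since $T\to0$ at infinity and $R(z)$ is compact.
\end{proof}

Estimate \eqref{smooth} also holds on $\partial U$, for the same reason.

\section{The basic equation and a factorization theorem}\label{s:basic}

A \emph{root domain} is a union $\cU\subset\cR$ of a set $U_t$ and finitely
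many discs, with disjoint closures, such that $z$ is one-to-one on
$\overline\cU$. We identify $\overline\cU$ with its image, so that $V$ becomes
a single-valued function of $z$ there. Let $H$ be a closed operator whose
spectrum lies in $\cU$ and whose resolvent is bounded on $\partial\cU$. Fix
$w\notin\overline\cU$ and define $V(H)$ on $\cD(H^2)$ by
\begin{equation}\label{VH}
V(H)(H-w)^{-2}=-\frac1{2\pi\ri}\int_{\partial\cU}
V(z)(H-z)^{-1}\frac{dz}{(z-w)^2}.
\end{equation}
The factors containing $w$ serve only to make the integral converge. If
$Hx=\lambda x$, then $V(H)x=V(\lambda)x$ by Cauchy's formula.

We call $H$ an \emph{operator root} of $M_\kappa$ if the following holds for
some root domain $\cU$ on which $V(H)$ is defined:
\begin{itemize}
\item[(a)] $\cD(H)=\cD(A_1)$, and $H-A_1$ is compact relative to $A_1$;
\item[(b)] $M_\kappa(z)=W(z)(H-z)$ in $\cU$, where $W$ and $W^{-1}$ are
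holomorphic with values in $\bB(\cH_1)$;
\item[(c)] $Hx=A_1x+\kappa V(H)x$ for all $x$ in the core $\cD(H^2)$.
\end{itemize}
By (b), the operator $H$ and the restriction of $M_\kappa$ to $\cU$ have the
same eigenvalues, multiplicities and Jordan chains.

A \emph{selection} is a subset $\Sigma$ of $\sigma_\kappa$ which differs from
$\sigma_\kappa\cap U$ by finitely many points. For any admissible $t$ it can be
written as a symmetric difference
\begin{equation}\label{Sigma}
\Sigma=(\sigma_\kappa\cap U_t)\,\triangle\,\{p_1,\dots,p_N\}.
\end{equation}
If $p_j\notin U_t$, we say that $p_j$ is \emph{added} and put $e_j=1$.
Otherwise $p_j$ is \emph{removed} and $e_j=-1$. For $f(z)=1$ and
$f(z)=(z-w)^{-1}$ define
\begin{equation}\label{Phi}
\Phi[f]=f(A_1)E(U_t)+\frac1{2\pi\ri}\int_{\gamma_t}f\,RTR\,dz
-\sum_{j=1}^Ne_j\res_{p_j}\bigl(f(z)M_\kappa^{-1}dz\bigr),
\end{equation}
where $w\notin\overline U_t$ and $w\ne z(p_j)$. Formally, $-\Phi[f]$ is the sum
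of the residues of $fM_\kappa^{-1}dz$ over $\Sigma$. By \eqref{T} and the
residue theorem, $\Phi[f]$ does not depend on $t$. We put
\[
J=\Phi[1],\qquad G(w)=\Phi[(z-w)^{-1}].
\]
The operator $J-I$ is compact. Taking $t$ large, one sees that $G$ is
meromorphic in $\C$. Its principal part at a point $w$ is the sum of the
principal parts of $M_\kappa^{-1}$ at the points of $\Sigma$ lying over $w$.

A selection is called \emph{regular} if
\begin{itemize}
\item[(i)] $z$ is one-to-one on $\Sigma$;
\item[(ii)] $J$ is invertible;
\item[(iii)] $G(w)-G(w')=(w-w')\,G(w)J^{-1}G(w')$.
\end{itemize}
It suffices to check (iii) for $w,w'$ with large imaginary parts.

\begin{theorem}\label{t:factor}
If $\Sigma$ is a regular selection, then $G(w)J^{-1}$ is the resolvent of an
operator root $H$ of $M_\kappa$, and $\sigma(H)=z(\Sigma)$.
\end{theorem}

\begin{proof}
Choose an admissible $t$ so large that no point is removed and all added points
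satisfy $|\Real z|<t$. By (i), the union of $U_t$ and of small discs about the
added points is a root domain $\cU$ with
$\sigma_\kappa\cap\overline\cU=\Sigma$. Put $\gamma=\partial\cU$ and
\[
Y(w)=\frac\kappa{2\pi\ri}\int_\gamma\frac{VM_\kappa^{-1}}{z-w}\,dz,
\qquad w\notin\overline\cU .
\]
By \eqref{T} and Lemma~\ref{l:int}, $Y(w)$ is compact and tends to zero as
$w\to\ri\infty$. Insert the identities
\[
\frac{R(z)}{z-w}=R(w)\Bigl(R(z)+\frac1{z-w}\Bigr),\qquad
\frac{M_\kappa^{-1}}{z-w}
=R(w)\Bigl(M_\kappa^{-1}+\frac{I-\kappa VM_\kappa^{-1}}{z-w}\Bigr)
\]
into the integral and the residues in \eqref{Phi}, respectively. This gives
\begin{equation}\label{GY}
G(w)=R(w)\bigl(J+Y(w)\bigr).
\end{equation}
Hence $G(w)J^{-1}$ maps $\cH_1$ bijectively onto $\cD(A_1)$ when $w=\ri\tau$
and $\tau$ is large. By (iii), $G(\cdot)J^{-1}$ is therefore the resolvent, on
all of $\C\setminus z(\Sigma)$, of the operator
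\[
H=\ri\tau+\bigl(I+Y(\ri\tau)J^{-1}\bigr)^{-1}(A_1-\ri\tau).
\]
This operator has property (a). Each point of $z(\Sigma)$ is a pole of $G$ by
(i), so $\sigma(H)=z(\Sigma)$.

In $\cU$ the functions $M_\kappa^{-1}(z)$ and $G(z)=(H-z)^{-1}J$ have the same
principal parts. Their difference $\Psi=M_\kappa^{-1}-G$ is thus holomorphic
with values in $\bB(\cH_1,\cD(A_1))$. The mutually inverse functions
\[
M_\kappa(z)(H-z)^{-1}=(I-M_\kappa\Psi)J^{-1},\qquad
(H-z)M_\kappa^{-1}(z)=J+(H-z)\Psi
\]
are then holomorphic in $\cU$. This proves (b).

To prove (c), move $\gamma$ into $\cU$ by a small fixed distance. By
admissibility we can obtain in this way a contour $\gamma'$ which still
surrounds $\Sigma$ and $\sigma(A_1)\cap U_t$. By \eqref{Phi}, \eqref{T} and the
spectral theorem,
\[
G(z)x=-\frac1{2\pi\ri}\int_{\gamma'}
\frac{M_\kappa^{-1}(\zeta)x}{\zeta-z}\,d\zeta,\qquad z\in\gamma .
\]
As in \eqref{smooth}, the norm of $M_\kappa^{-1}(\cdot)x$ in $L^2(\gamma')$ is
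at most $C\|x\|$. So the integral converges absolutely, with a bound $C\|x\|$
independent of $z\in\gamma$. In particular, the resolvent of $H$ is bounded on
$\gamma$. Substituting in \eqref{VH} and using Fubini's theorem and Cauchy's
formula, we get
\[
\kappa V(H)(H-w)^{-2}J=-\frac\kappa{2\pi\ri}\int_{\gamma'}
\frac{V(\zeta)M_\kappa^{-1}(\zeta)}{(\zeta-w)^2}\,d\zeta=-Y'(w).
\]
On the other hand, \eqref{GY} means that $(H-A_1)(H-w)^{-1}J=-Y(w)$.
Differentiating this identity in $w$ gives (c).
\end{proof}

The next lemma provides the starting point of the continuation. Under the
hypotheses of \cite{MM} it is essentially contained in Sect.~4 of that paper.
We give a proof which uses only (A) and (B).

\begin{lemma}\label{l:weak}
For small $|\kappa|$ the selection $\sigma_\kappa\cap U$ is regular.
\end{lemma}

\begin{proof}
Property (i) is clear. Let $|\kappa|\sup_U\|V\|\le h/4$. Then
\[
\Phi[f]=f(A_1)+\frac1{2\pi\ri}\int_{\partial U}f\,RTR\,dz .
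\]
Hence $\|J-I\|\le C|\kappa|\sup_U\|V\|$, and we take $\kappa$ so small that
this is at most $1/2$.

For (iii), replace $V$ by $P_mVP_m$, where $P_m=E([-m,m])$. As $m\to\infty$,
the corresponding operators $T$ converge strongly at each point of
$\partial U$, and they are dominated by $C\|V\|$. Since $R$ is compact, the
estimates of Lemma~\ref{l:int} show that $J$ and $G(w)$ converge in norm. So it
suffices to prove (iii) for $P_mVP_m$. On the kernel of $P_m$ it is the
resolvent identity for $A_1$.

On the range of $P_m$ we have a matrix function $M$ of size $n=\rank P_m$. By
homotopy in $\kappa$, $\det M$ has exactly $n$ zeros in the bounded set
$U'=\{z\in U:|\Real z|<m+h\}$ and no others in $\overline U$. Thus
$\Phi[f]=-\frac1{2\pi\ri}\int_{\partial U'}fM^{-1}dz$. Let $X$ be the space of
$\C^n$-valued functions holomorphic near $\overline{U'}$, taken modulo the
functions $Mu$. By the local Smith form, $\dim X=n$. Let $Z$ be multiplication
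by $z$ in $X$, and let $L_1:\C^n\to X$ send a vector to the corresponding
constant. Define $L_2:X\to\C^n$ by
$L_2u=-\frac1{2\pi\ri}\int_{\partial U'}M^{-1}u\,dz$. Then $J=L_2L_1$ and
$G(w)=L_2(Z-w)^{-1}L_1$. As $J$ is invertible and the dimensions agree, $L_1$
and $L_2$ are invertible. So $G(w)J^{-1}$ is the resolvent of $L_2ZL_2^{-1}$,
and (iii) follows.
\end{proof}

\section{Solvability at arbitrary coupling}\label{s:main}

\begin{theorem}\label{t:main}
Let {\rm(A)}, {\rm(B)} and {\rm(C)} hold. There is a closed set $\cE\subset\C$
of logarithmic capacity zero such that, for every $\kappa\notin\cE$, the
transfer function $M_\kappa$ has a regular selection and hence an operator
root. Near each such $\kappa$ the root can be chosen so that its resolvent
depends holomorphically on the coupling. If {\rm(D)} holds, then $\cE$ is at
most countable.
\end{theorem}

We need an auxiliary statement on the simultaneous continuation of several
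branches. For a disc $D\subset\C$ and $N\ge0$, the set
\begin{equation}\label{fibre}
\{(\kappa,p_1,\dots,p_N):\ \kappa\in D,\ (\kappa,p_j)\in\cC^*
\text{ for all }j\}
\end{equation}
is a one-dimensional complex manifold with local coordinate $\kappa$.

\begin{lemma}\label{l:cover}
Let $\cS$ be a connected component of \eqref{fibre}. Under {\rm(C)} the set
$D\setminus\kappa(\cS)$ is polar. Under {\rm(D)} it is at most countable.
\end{lemma}

This lemma is proved in Appendix~\ref{s:app}.

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\Lambda$ be the set of couplings $\kappa_1$ with the following property.
There are a disc $D_1\ni\kappa_1$, a number $t$ admissible for $D_1$, and
distinct branches $p_1,\dots,p_N$ on $D_1$ such that the selections
\eqref{Sigma} are regular for all $\kappa\in D_1$. The set $\Lambda$ is open,
and we put $\cE=\C\setminus\Lambda$.

If $\kappa_1\notin\cN$, every point of $\sigma_{\kappa_1}$ lies on a branch. In
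that case $t$ may be replaced by any other admissible number, after shrinking
$D_1$ and changing the list of branches. For the same reason,
Lemma~\ref{l:weak} shows that all small $\kappa_1\notin\cN$ belong to $\Lambda$.

We claim that \emph{if a disc $D$ has an admissible $t$ and meets $\Lambda$,
then $D\setminus\Lambda$ is polar, and countable under} (D). This implies the
theorem. Indeed, every point is the centre of a disc with an admissible $t$,
and a polar set has no interior points. So the closure of $\Lambda$ is open and
must be all of $\C$. The claim then applies to a countable family of discs
covering $\C$.

To prove the claim, take $\kappa_1\in(D\cap\Lambda)\setminus\cN$. Write the
regular selections near $\kappa_1$ in the form \eqref{Sigma}, with the number
$t$ admissible for $D$. This gives a point $s_1$ of the manifold \eqref{fibre};
let $\cS$ be its connected component. Two branches which meet coincide locally,
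so $p_1,\dots,p_N$ are distinct everywhere on $\cS$. They never meet
$\gamma_t$, so the signs $e_j$ are constant. Each $s\in\cS$ defines a selection
$\Sigma_s$ by \eqref{Sigma}. We show that it is regular for $s$ outside a
discrete set.

\emph{Property} (ii). By \eqref{Phi} and Lemma~\ref{l:int}, $J_s-I$ is a
holomorphic function on $\cS$ with compact values. Since $J_{s_1}$ is
invertible, $J_s$ is invertible on the complement $\cS'$ of a discrete set. The
set $\cS'$ is connected.

\emph{Property} (iii). Near any point of $\cS'$, both sides of (iii) are
holomorphic in $s$ when $\Img w$ and $\Img w'$ are large. By the identity
theorem, the set of points near which (iii) holds is open and closed in $\cS'$.
It contains $s_1$, so it is all of $\cS'$.

\emph{Property} (i). Suppose two points of $\Sigma_s$ have the same projection.
They cannot both lie in $U_t$, so one of them is an added point $p_j$. If the
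other is an added point $p_i$, then $z(p_i)=z(p_j)$. This equation fails at
$s_1$, so it holds only on a discrete set. If the other point lies in $U_t$,
then $s$ belongs to the set $Z_j$ defined by two conditions: the number
$z(p_j)$ lies in $U_t$, and the corresponding point of $\cO\subset\cR$ lies in
$\sigma_\kappa$. Since $\sigma_\kappa$ never meets $\gamma_t$, the set $Z_j$ is
closed and analytic in $\cS$. It is therefore discrete or equal to $\cS$. In
the latter case, property (i) near $s_1$ forces the point in question to be one
of the removed points, first near $s_1$ and then identically. It then never
belongs to $\Sigma_s$. Thus (i) fails at most on a discrete set.

It follows that $\Lambda$ contains all of $\kappa(\cS)$ except countably many
points. Lemma~\ref{l:cover} completes the proof.
\end{proof}

\section{Completeness and basis properties of the root vectors}
\label{s:basis}

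In this section $H$ is the root given by a regular selection. By
Theorem~\ref{t:main}, the results apply to every $\kappa\notin\cE$. The root
vectors of $H$ are root vectors of $M_\kappa$. If $\dim\cH_1<\infty$, they
contain a basis, so we assume $\dim\cH_1=\infty$.

\begin{theorem}\label{t:complete}
If $R(\ri)$ belongs to a Schatten class $\mathfrak S_q$ with $q<\infty$, then
the root vectors of $H$ are complete in $\cH_1$.
\end{theorem}

\begin{proof}
Take a real $w$ outside $\sigma(A_1)\cup\sigma(H)$. By (a),
$(H-w)^{-1}=R(w)(I+S)$ with $S$ compact. Keldysh's theorem
\cite[Theorem~V.8.1]{GK} states that an injective operator of this form, with a
self-adjoint first factor in $\mathfrak S_q$, has a complete system of root
vectors.
\end{proof}

The root vectors are said to form a \emph{Riesz basis with parentheses} if
$\sigma(H)$ can be divided into finite groups whose Riesz projections are
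simultaneously similar to a complete system of mutually orthogonal projections.
Let $\eps(x)$ be a positive function tending to zero as $x\to+\infty$ such
that, for large $x$,
\[
\|V(z)\|\le\eps(x)\qquad\text{for } z\in\cO,\ |\Real z-x|\le1 .
\]

\begin{theorem}\label{t:basis}
Let $A_1$ be bounded below.
\begin{itemize}
\item[\rm1.] If the eigenvalues of $A_1$ are simple and their mutual distances
have a positive lower bound, then $\cH_1$ has a Riesz basis of root vectors of
$H$.
\item[\rm2.] The root vectors of $H$ form a Riesz basis with parentheses if
\begin{equation}\label{window}
\liminf_{x\to+\infty}\ \rank E\bigl([x-L\eps(x),x+L\eps(x)]\bigr)<\infty
\qquad\text{for every }L>0 .
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}\label{r:window}
Condition \eqref{window} holds if the gaps in $\sigma(A_1)$ do not tend to
zero, whatever the multiplicities are. It also holds if $\eps(x)=Cx^{-\alpha}$
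and $\rank E((-\infty,x])=O(x^{1+\alpha})$. Indeed, $[x,2x]$ then contains at
least $cx^{1+\alpha}/L$ disjoint intervals of the required form.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t:basis}]
Suppose first that we have real numbers $y_m$ with $\inf(y_{m+1}-y_m)>0$ and a
bounded sequence $\eps_m>0$ with the following properties. On the cuts
$c_m=\{z\in\overline U:\Real z=y_m\}$, which may be empty, $M_\kappa$ is
invertible, and
\begin{equation}\label{cuts}
\|T(z)\|\le C\eps_m\quad(z\in c_m),\qquad
\dist(y_m,\sigma(A_1))\ge\eps_m/C .
\end{equation}
After dropping finitely many $y_m$ we may take $t=y_1$ in the proof of
Theorem~\ref{t:factor} and assume that $U$ lies to the right of $-t$. Let $Q_m$
be the Riesz projection of $H$ for $U^m=\{z\in U:y_m<\Real z<y_{m+1}\}$, and
let $Q_0$ be that for the finitely many remaining eigenvalues. Since
$M_\kappa^{-1}$ and $(H-z)^{-1}J$ have the same principal parts,
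\begin{equation}\label{Qm}
Q_mJ=E(U^m)+\frac1{2\pi\ri}\int_{\partial U^m}RTR\,dz,\qquad m\ge1 .
\end{equation}
For $\lambda\in\sigma(A_1)$, \eqref{cuts} gives
$\eps_m\int_{c_m}|\lambda-z|^{-2}|dz|\le C\min\{1,|\lambda-y_m|^{-2}\}$. The
sum of these quantities over $m$ is bounded in $\lambda$. Together with
\eqref{smooth} and the Cauchy--Schwarz inequality, this yields
\[
\sum_{m\ge1}\int_{\partial U^m}|\langle RTRx,y\rangle|\,|dz|
\le C\|x\|\,\|y\| .
\]
Hence all finite sums of the $Q_m$ are uniformly bounded. Summing \eqref{Qm}
and comparing with \eqref{Phi}, we also get $\sum_{m\ge0}Q_mJ=J$ weakly, so the
ranges of the $Q_m$ span $\cH_1$. A sequence of disjoint projections with these
two properties is similar to a complete orthogonal one \cite[\S VI.5]{GK}.

In case 1 take for $y_m$ the midpoints of the distant gaps in $\sigma(A_1)$,
and take $\eps_m=1$. Then \eqref{cuts} follows from (B). For large $m$ we have
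$\|\kappa VR\|<1$ on $\partial U^m$. By the operator Rouch\'e theorem \cite{GS},
$M_\kappa$ and $A_1-z$ then have the same total multiplicity in $U^m$. So
$\rank Q_m=1$ for large $m$, which proves assertion~1.

In case 2 we find the cuts by the method of artificial gaps of
{\sc A.\,S.\,Markus} and {\sc V.\,I.\,Matsaev} (see \cite{Ma}). Put
$L=4|\kappa|+1$. Choose $x_m$ with $x_{m+1}-x_m\ge2$ such that the projections
$\Pi_m=E([x_m-L\eps_m,x_m+L\eps_m])$, where $\eps_m=\eps(x_m)$, have rank at
most a fixed number $n$. If infinitely many $x_m$ lie outside $\cI$, they give
empty cuts and we are done. So assume $x_m\in\cI$. Write $z=x_m+\eps_m\zeta$
and consider the region $|\Real\zeta|<L/2$, $|\Img z|\le h$, which lies in
$\cO$ for large $m$. The operator $A_1+3L\eps_m\Pi_m$ has no spectrum in
$(x_m-L\eps_m,x_m+L\eps_m)$. Therefore $\widetilde M=M_\kappa+3L\eps_m\Pi_m$ is
invertible in this region, and
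\[
\|\widetilde M^{-1}\|\le\frac2{\eps_m\max\{L/2,|\Img\zeta|\}} .
\]
We have $M_\kappa=(I-F_m)\widetilde M$ with
$F_m=3L\eps_m\Pi_m\widetilde M^{-1}$. Here $\rank F_m\le n$ and $\|F_m\|\le12$,
and $\|F_m\|\le1/2$ for $|\Img\zeta|\ge12L$. The functions $\det(I-F_m(\zeta))$
are uniformly bounded, and their moduli at $\zeta=12L\ri$ are at least
$2^{-n}$.

Pass to a subsequence along which these functions converge locally uniformly in
the strip $|\Real\zeta|<L/2$. The limit is not identically zero. We may also
assume that the $\zeta$-coordinates of the eigenvalues of $A_1$ in the range of
$\Pi_m$ converge. Choose a line $\Real\zeta=\xi$ in the strip which avoids
these limit points and the zeros of the limit function. On this line the
operators $(I-F_m)^{-1}$ are uniformly bounded for large $m$, so
$\|M_\kappa^{-1}\|\le C/\eps_m$. Thus \eqref{cuts} holds with
$y_m=x_m+\eps_m\xi$.
\end{proof}

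\section{A Schr\"odinger operator with a confined channel}\label{s:schr}

Let $A_0=-\Delta+v$ in $L^2(\R^3)$, where $v$ is real, bounded and supported in
a ball $\Omega_0$. Let $A_1$ be the Dirichlet Laplacian in any bounded open set
$\Omega_1\subset\R^3$, plus a bounded real potential. Let $B$ be any bounded
operator from $L^2(\Omega_1)$ to $L^2(\Omega_0)\subset L^2(\R^3)$, for instance
a multiplication operator. No symmetry is assumed.

\begin{theorem}\label{t:schr}
Suppose that $\sigma(A_1)$ contains neither $0$ nor an eigenvalue of $A_0$.
Then for every $\kappa$ outside a closed, at most countable set, $M_\kappa$ has
an operator root whose root vectors form a Riesz basis with parentheses in
$L^2(\Omega_1)$.
\end{theorem}

\begin{proof}
Put $z=k^2$, and let $F(k)$ be the operator in $L^2(\Omega_0)$ with kernel
$e^{\ri k|x-y|}/(4\pi|x-y|)$. We use the following facts from
\cite[Chapter~3]{DZ}. The function $F$ is entire, and $\|F(k)\|\le C/|k|$ for
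$\Img k\ge-1$. Its singular values satisfy
\begin{equation}\label{sing}
s_j(F(k))\le C(1+|k|)^2j^{-2/3}+C\exp\bigl(C|k|-j^{1/2}/C\bigr).
\end{equation}
The operator $I+F(k)v$ is invertible outside a discrete set $Z$. This set
contains no nonzero real points, and its points in the upper half-plane
correspond to the eigenvalues of $A_0$.

Take $\cR=\C\setminus(Z\cup\{0\})$, on which $V=-B^*(I+Fv)^{-1}FB$. Lift the
positive eigenvalues of $A_1$ to the positive $k$-axis and the negative ones to
the positive imaginary axis. Then (A) and (B) hold with $\eps(x)=Cx^{-1/2}$.
Since $A_1$ has $O(x^{3/2})$ eigenvalues below $x$, Remark~\ref{r:window} gives
\eqref{window}.

It remains to check (D). Choose $a$ with $A_1+a\ge I$ and put
\[
K=\begin{pmatrix}F(k)v&F(k)B\\
\kappa(A_1+a)^{-1}B^*&-(k^2+a)(A_1+a)^{-1}\end{pmatrix},\qquad
d(\kappa,k)=\det(I+K^3).
\]
The operator $K$ also satisfies \eqref{sing}, locally uniformly in $\kappa$. So
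$d$ is entire, and Weyl's inequality gives
$\log|d|\le\sum_j\log(1+s_j(K)^3)\le C(1+|k|)^6$. If $M_\kappa(k)u=0$ with
$u\ne0$, then the vector $(-(I+Fv)^{-1}FBu,\,u)$ lies in the kernel of $I+K$,
whence $d=0$. Finally, let $k=\ri\tau$ with $\tau\to+\infty$. The first row of
$K$ tends to zero, the lower left entry is constant, and the lower right entry
is nonnegative. Hence $I+\zeta K$ is invertible for large $\tau$ whenever
$\zeta^3=1$. The product of these three operators is $I+K^3$, so
$d(\kappa,\ri\tau)\ne0$. Now Theorems~\ref{t:main} and \ref{t:basis} apply.
\end{proof}

\section{The simplest examples. Sharpness of the results}\label{s:examples}

In the first two examples $\cH_1=\C$, $A_1=0$ and
\begin{equation}\label{eta}
V(z)=\frac1{z+4\ri+\eta(z)},
\end{equation}
where $\eta$ is holomorphic and $|\eta|\le1$ for $\Img z>-1/2$. In the upper
half-plane $\Img V<0$, and $zV(z)\to1$ at infinity. By the Nevanlinna
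representation, $V(z)=\int(z-\mu)^{-1}d\rho(\mu)$ there, with a probability
measure $\rho$. So $V$ has the form \eqref{transfer}, where $A_0$ is
multiplication by $\mu$ in $L^2(\rho)$ and $B1=1$. Conditions (A) and (B) hold.
In this setting an operator root is a zero of $M_\kappa$.

\begin{theorem}\label{t:sharp}
Let $\cE_0\subset(0,\infty)$ be a nonempty compact polar set. There is a matrix
\eqref{matrix} satisfying {\rm(A)} and {\rm(B)}, with $\dim\cH_1=1$ and a
parabolic surface $\cR$, such that for $\kappa\in\cE_0$ no analytic
continuation of $M_\kappa$ has a zero.
\end{theorem}

\begin{proof}
Multiplying $B$ by a constant rescales the coupling, so we may assume
$\cE_0\subset(4,\infty)$. Then $X=\{\zeta:\zeta(\zeta+4\ri)\in\cE_0\}$ is a
compact polar subset of the line $\Img\zeta=-2$. By the Weierstrass theorem
there is a function $f\not\equiv0$, holomorphic on the Riemann sphere outside
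$X$, which has a double zero at infinity and whose zeros accumulate at every
point of $X$. Put
\begin{equation}\label{param}
z=\zeta e^{cf(\zeta)},\qquad V=\frac{e^{cf(\zeta)}}{\zeta+4\ri},
\end{equation}
with a small $c>0$. For $\Img\zeta\ge-1$ we have $z-\zeta=O(c)$ and
$dz/d\zeta-1=O(c)$, uniformly. So $z$ is univalent in this half-plane and its
image contains $\{\Img z>-1/2\}$. Moreover, $1/V=z+4\ri+O(c)$ there, so $V$ has
the form \eqref{eta}. Let $\cR$ be the $\zeta$-plane with $X$, the point
$-4\ri$ and the critical points of $z$ removed. This surface is parabolic, and
on it
\begin{equation}\label{Mex}
M_\kappa=e^{cf(\zeta)}\,\frac{\kappa-\zeta(\zeta+4\ri)}{\zeta+4\ri}.
\end{equation}

Now consider any connected Riemann surface to which $V$ continues from the
upper half-plane. After passing to a branched double cover if necessary,
$\zeta=-2\ri+\sqrt{z/V-4}$ is a nonconstant meromorphic function on it. The
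preimage of $X$ is closed and polar, so its complement is connected, and
\eqref{param} holds on this complement. Suppose $\zeta$ took a value in $X$ at
some point. Since $\zeta$ is an open map, zeros of $f(\zeta)$, and hence of
$z-\zeta$, would accumulate at that point. This would give $z\equiv\zeta$,
which is false. So $\zeta$ omits $X$, formula \eqref{Mex} holds everywhere, and
$M_\kappa$ has no zero for $\kappa\in\cE_0$. The continuations from the lower
half-plane are the mirror images of those just considered.
\end{proof}

\begin{example}
Condition (C) cannot be dropped. Let $\eta$ in \eqref{eta} be a Blaschke
product for the half-plane $\Img z>-1$ whose zeros accumulate at every boundary
point. This half-plane is then the full Riemann surface of $V$. A zero of
$M_\kappa$ with $\kappa>0$ satisfies $z+4\ri+\eta(z)=\kappa/z$. Taking
imaginary parts gives $2<\kappa/|z|^2$, and taking moduli gives
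$\kappa/|z|\le|z|+5$. Hence $|z|<5$ and $\kappa<50$. For $\kappa\ge50$ there is
no resonance and no operator root.
\end{example}

\begin{example}
Condition (A) cannot be dropped either. Let $A_0$ and $A_1$ both be
multiplication by $x$ in $L^2(\R)$, and let $B=\langle\cdot,b\rangle b$ with
$b(x)=(\pi(1+x^2))^{-1/2}$. Then $V(z)=(z+\ri)^{-1}B$ for $\Img z>0$, so (B)
and (C) hold. The basic equation reads
\[
H=A_1+\kappa B(H+\ri)^{-1}.
\]
For $\kappa>0$ any solution has the form $H=A_1+\langle\cdot,u\rangle b$ with
$(H^*-\ri)u=\kappa b$. Thus $u=\kappa b/(x-\mu)$, where
$\mu=\ri-\langle u,b\rangle$, and $\mu$ is not real because $u\in L^2(\R)$.
Computing $\langle u,b\rangle$, we find $(\mu-\ri)(\mu\pm\ri)=\kappa$ for
$\pm\Img\mu>0$. The lower sign is impossible, and the upper sign requires
$\kappa<1$. For $\kappa\ge1$ the basic equation has no solution.
\end{example}

\appendix
\section{Couplings omitted by a system of branches}\label{s:app}

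Here we prove Lemma~\ref{l:cover}. We may assume $N\ge1$. If $\cC^*$ is
replaced by $\cC$ in \eqref{fibre}, one obtains a closed analytic subset of
$D\times\cR^N$ which differs from \eqref{fibre} by a discrete set. The closure
of $\cS$ is an irreducible component of it. Let $\widehat\cS$ be the
normalization of this component, and let $\widehat\cC$ be the normalization of
$\cC$. The natural maps $\widehat\cS\to D\times\cR^N$ and
$\widehat\cC\to\C\times\cR$ are proper. Each pair $(\kappa,p_j)$ lifts to a
holomorphic map $\pi_j:\widehat\cS\to\widehat\cC$. The set
$\Omega=\kappa(\widehat\cS)$ is open and differs from $\kappa(\cS)$ by a
countable set, so it suffices to study $D\setminus\Omega$.

For a disc $D'\subset\C$ consider the relatively compact open sets
\[
X_m=\{\kappa\in D',\ p\in\cR_m\}\subset\widehat\cC .
\]
Choose continuous functions $\chi_m:\cR\to[0,1]$ equal to $0$ on $\cR_{m-1}$
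and to $1$ outside $\cR_m$. Let $\omega_m$ solve the Dirichlet problem in $X_m$
with boundary values $\chi_m(p)$. Every boundary point is regular, being the
end of an arc in the complement. By the maximum principle,
$\omega_{m+1}\le\omega_m$ on $X_m$. The limit $\omega$ is harmonic on
$\kappa^{-1}(D')$, takes values in $[0,1]$, and tends to zero at the boundary
of this set. Extended by zero, it is a continuous subharmonic function on
$\widehat\cC$. We call $D'$ \emph{negligible} if $\omega\equiv0$.

\begin{lemma}\label{l:negl}
Under {\rm(C)}, all but finitely many points of $\C$ are centres of arbitrarily
small negligible discs.
\end{lemma}

\begin{proof}
Let $\cR$ be parabolic and $\kappa_1\in\C$. Choose a closed disc
$\Delta\subset\cR$ disjoint from $\sigma_{\kappa_1}$. For every sufficiently
small disc $D'$ about $\kappa_1$, the set $\overline{D'}\times\Delta$ does not
meet $\cC$. Then $\theta_m(p)$ is harmonic in $X_m$ and dominates $\omega$ on
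$\partial X_m$. Hence $\omega\le\theta_m(p)\to0$.

Now let $\cR$ be Liouville and $\rank B=n$. By analytic continuation,
$\rank V(p)\le n$ on $\cR$. If $z(p)\notin\sigma(A_1)$, the condition
$p\in\sigma_\kappa$ means $\det(I+\kappa V(p)R(z(p)))=0$. It holds for at most
$n$ values of $\kappa$.

Let $D'_1,\dots,D'_r$ be disjoint discs, none of them negligible, and let
$\omega^{(i)}$ be the corresponding functions, rescaled to have supremum $1$.
They vanish on the components of $\widehat\cC$ on which $p$ is constant. Let
$u_i(p)$ be the largest value of $\omega^{(i)}$ at the points over $p$, or zero
if there are no such points. On the remaining components the map $p$ is open,
and it is proper on the support of $\omega^{(i)}$. So $u_i$ is continuous, and
outside a discrete set it is locally a maximum of finitely many subharmonic
functions. Thus $u_i$ is subharmonic on $\cR$. Its least harmonic majorant is
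bounded, hence constant, hence equal to $1$. On the other hand,
$u_1+\dots+u_r\le n$ by the preceding paragraph and continuity. Least harmonic
majorants are additive, so $r\le n$. Consequently, the assertion of the lemma
fails for at most $n$ points.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:cover} under {\rm(C)}]
Let $D'\Subset D$ be a negligible disc which meets $\Omega$. We show that
$D'\setminus\Omega$ is polar. Otherwise it contains a non-polar compact set
$K$. The Green potential in $D'$ of the equilibrium measure of $K$ is bounded
and positive, is harmonic outside $K$, and vanishes on $\partial D'$. Let $u$
be a positive multiple of it with $u\le1$. The set
\[
\{s\in\widehat\cS:\ \kappa\in D',\ p_j\in\cR_m\text{ for all }j\}
\]
is relatively compact, and the function
$u(\kappa)-\sum_j\omega_m(\pi_j(s))$ is harmonic in it and continuous on its
closure. At each boundary point either $\kappa\in\partial D'$ or some
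$p_j\in\partial\cR_m$. In both cases the function is nonpositive, so it is
nonpositive inside. Letting $m\to\infty$, we get $u\le0$ on $D'\cap\Omega$, a
contradiction.

Let $Z$ be the finite exceptional set of Lemma~\ref{l:negl}. We have shown that
$D\setminus\Omega$ is polar near each point of
$\overline\Omega\cap(D\setminus Z)$. The latter set is therefore open and
closed in the connected set $D\setminus Z$, and so coincides with it. Hence
$D\setminus\Omega$ is polar.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:cover} under {\rm(D)}]
Let $\widetilde\cS$ be the irreducible component containing $\cS$ of the set
\[
\{(\kappa,p_1,\dots,p_N)\in D\times\C^N:\ d(\kappa,p_j)=0\text{ for all }j\}.
\]
The points of $\widetilde\cS$ with some $p_j\notin\cR$ form a discrete set.
Removing them leaves an irreducible curve in $D\times\cR^N$, which is the
closure of $\cS$. So it suffices to show that
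$D\setminus\kappa(\widetilde\cS)$ is an analytic subset of $D$; being a proper
subset, it is then discrete.

About any given point of $D$ choose a disc $D'\Subset D$ and a number $a$ such
that $d(\kappa,a)\ne0$ for $\kappa\in\overline{D'}$. Uniformly for $\kappa$
near $\overline{D'}$, Jensen's formula shows that $d(\kappa,\cdot)$ has
$O(r^\nu)$ zeros in $|p|\le r$, and the sub-mean value inequality shows that
the integral of $|\log|d||$ over $|p|\le2r$ is $O(r^{\nu+2})$. By the
Poincar\'e--Lelong formula, the curve $d=0$ has area $O(r^{\nu+2})$ in
$D'\times\{|p|\le r\}$. The area element of $\widetilde\cS$ is
$1+\sum_j|dp_j/d\kappa|^2$ times that of the $\kappa$-plane. Therefore the part
of $\widetilde\cS$ over $D'$ with all $|p_j|\le r$ has $O(r^{N\nu})$ points in
each fibre and has area $O(r^{N\nu+2})$.

Put $\xi_j=(p_j-a)^{-1}$; these functions are bounded over $D'$. For
multi-indices $\alpha$ with all $\alpha_j>N\nu+2$, let $S_\alpha(\kappa)$ be
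the sum of $\xi^\alpha$ over the fibre of $\widetilde\cS$, counted with
multiplicities. The tails of this series are uniformly small, so $S_\alpha$ is
continuous. For $\varphi\in C_0^\infty(D')$,
\[
\int_{D'}S_\alpha\,\bar\partial\varphi\wedge d\kappa
=\int_{\widetilde\cS}d\bigl(\xi^\alpha\varphi\,d\kappa\bigr)=0 .
\]
Here we apply Stokes' theorem with a smooth cut-off at radius $r$; by the area
bound, the error tends to zero as $r\to\infty$. Thus $S_\alpha$ is holomorphic
in $D'$.

If the fibre over $\kappa$ is empty, then all $S_\alpha(\kappa)$ vanish.
Conversely, suppose they all vanish, and fix one $\alpha$. The finite measure
on the fibre with weights $\xi^\alpha$ then annihilates all polynomials in
$\xi$. On the fibre, the values of each $\xi_j$ accumulate only at zero. By
Runge's theorem in each variable, the indicator of any single point of the
fibre is a uniform limit of polynomials. The measure is therefore zero, and the
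fibre is empty. So $D'\setminus\kappa(\widetilde\cS)$ is the common zero set of
the functions $S_\alpha$, as required.
\end{proof}

\end{document}
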